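\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\def\P{{\mathbf P}}
\def\Q{{\mathbf Q}}
\def\qed{\hfill$\square$}

\title{Counting Rational Points on Kummer Surfaces:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the Kummer surface of a product of two elliptic curves with
full rational 2-torsion over a number field, and let $U$ be the
complement of its 24 standard rational curves.  McKinnon bounded the
number of rational points of bounded height on $U$, and so found the
first layer of the arithmetic stratification of $X$ for a cone of ample
divisors.  We give a short proof of his bound in which the whole count
is the sum of one geometric progression.  The ends of the progression
give the exponent, and a logarithm appears when its ratio is 1.
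\end{abstract}

\section{Introduction}

The rational points of a projective variety are often very unevenly
spread, with a few subvarieties carrying almost all of them.  To measure
this on a variety $X$ over a number field $K$, one fixes an ample
divisor $D$ with a height $H_D$, and compares the growth of the
functions
\[N_{W,D}(B)=\#\{P\in W(K)\mid H_D(P)\leq B\}\]
for different subsets $W$ of $X$.

For $K3$ surfaces, Batyrev and Manin \cite{BM} conjectured that for each
$\epsilon>0$ some dense open set has counting function $O(B^\epsilon)$.
Silverman \cite{Si} and Baragar \cite{Ba} studied the points in an orbit
of a group of automorphisms, and Billard \cite{Bi} estimated the
counting function in one family.  More recently, McKinnon \cite{Mc2}
deduced the conjecture from Vojta's Main Conjecture, and Tanimoto
\cite{Ta} gave unconditional upper bounds in geometric Picard rank one.

Our subject is an earlier, unconditional theorem of McKinnon
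\cite[Theorem 1]{Mc1}.  It concerns the Kummer surface $X$ of a product
of elliptic curves, and bounds $N_{U,D}(B)$ for the complement $U$ of 24
rational curves.  When the bound is smaller than the contribution of
those curves, the ones of least degree carry almost all the points of
$X$.  They then form the first layer of the {\it arithmetic
stratification} of \cite{BM}.

The only earlier proof we know is McKinnon's.  It bounds $H_D$ from
below in terms of the heights coming from two maps $X\to\P^1$.  It then
passes to the lattice points of a plane region bounded by two curves,
compares their number with an area plus boundary terms, and integrates
in three separate cases according to the sign of a coefficient.  Each
case has degenerate subcases in which the integration must be changed.

We keep McKinnon's lower bound for the height, which we reprove from one
identity of divisors, and we replace the rest.  The idea is the one
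behind Dirichlet's hyperbola method: use symmetry to assume that a
chosen one of the two heights is the smaller, and sum over that one.
When the heights are compared with the right weights, a single
inequality limits both the number of fibres and the number of points on
each, and the usual dyadic grouping gives a geometric progression.  No
lattice point estimate or integral is needed, signs play no role, and
the logarithmic cases come from the same sum.  The only arithmetic
inputs are the basic properties of heights and the upper bound in
Schanuel's theorem for $\P^1$.

A closing remark, on which nothing else depends, combines the argument
with a theorem of Dujella \cite{Du} to halve the exponent, up to
$\epsilon$.

\section{Geometric Preliminaries}

Fix elliptic curves $C_1$ and $C_2$ over $K$ whose 2-torsion points
$a_1,\ldots,a_4$ and $b_1,\ldots,b_4$ are all $K$-rational.  Let $X$ be
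the minimal resolution of $(C_1\times C_2)/\{\pm1\}$.  Write $E_{ij}$
for the exceptional curve over $(a_i,b_j)$, and $L_i$ and $M_j$ for the
strict transforms of the images of $\{a_i\}\times C_2$ and
$C_1\times\{b_j\}$.  These 24 curves are isomorphic to $\P^1$ over $K$,
and their complement is
\[U=\bigl((C_1\setminus C_1[2])\times(C_2\setminus C_2[2])\bigr)/\{\pm1\}.\]

The projections induce maps $\pi_k\colon X\to C_k/\{\pm1\}=\P^1$ for
$k=1,2$, and $(\pi_1,\pi_2)$ is two-to-one on $U$.  The fibre classes
$F_k$ of $\pi_k$ satisfy $F_1.F_2=2$ and $F_k^2=F_k.E_{ij}=0$, and the
singular fibres give
\begin{equation}\label{fibres}
F_1\sim 2L_i+\sum_{j=1}^4E_{ij},\qquad
F_2\sim 2M_j+\sum_{i=1}^4E_{ij}.
\end{equation}
(To see the multiplicities, take odd local parameters $u$ at $a_i$ and
$v$ at $b_j$.  Then $E_{ij}$ and $L_i$ have local equations $v^2$ and
$u/v$, and the fibre of $\pi_1$ has equation $u^2=v^2(u/v)^2$.)

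For non-empty $S,T\subset N_4=\{1,2,3,4\}$, put
\[A_{S,T}=|S|F_1+|T|F_2-\sum_{i\in S,\,j\in T}E_{ij}.\]
As in \cite{Mc1}, we consider ample divisors whose class has the form
\begin{equation}\label{D}
D=\sum_{S,T}a_{S,T}A_{S,T}+c_1F_1+c_2F_2,
\qquad a_{S,T}\in\Q_{\geq0},\quad c_1,c_2\in\Q,
\end{equation}
and we set
\[\gamma_1=\sum_{S,T}|S|a_{S,T},\qquad
\gamma_2=\sum_{S,T}|T|a_{S,T},\qquad d_k=\gamma_k+c_k.\]
These four numbers are positive.  Indeed, $D.E_{11}>0$ forces some
$a_{S,T}$ to be non-zero, while $2d_1=D.F_2$ and $2d_2=D.F_1$.

Heights are multiplicative and taken relative to $K$, that is, without
extracting a $[K:\Q]$-th root.  Let $H$ be the standard height on
projective space, and put $H_k=H\circ\pi_k$.  We use two standard facts.
\begin{itemize}
\item[(H)] Up to bounded factors, $H_G$ depends only on the class of the
$\Q$-divisor $G$, is compatible with pullback, and satisfies
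$H_{G+G'}=H_GH_{G'}$.  If $G$ is effective, then $H_G\gg1$ off its
support \cite[Theorem B.3.2]{HS}.  In particular, $H_k$ is a height for
$F_k$.
\item[(S)] For all $Z>0$, there are $O(Z^2)$ points $x\in\P^1(K)$ with
$H(x)\leq Z$.  For $Z\geq1$ there are also $\gg Z^2$ of them \cite{Sch}.
\end{itemize}
Throughout, $B\geq2$, and implied constants may depend on $K$, $X$, the
expression (\ref{D}), and the choice of heights.

\section{The Main Theorem}

\begin{thm}[McKinnon]
Let $D$ be an ample divisor of the form (\ref{D}).  Suppose that
$\Delta=\gamma_1\gamma_2+\gamma_2c_1+\gamma_1c_2$ is positive, and put
\[\alpha=\max\left\{\frac{2(\gamma_1+\gamma_2)}{\Delta},\
\frac{2}{d_1},\ \frac{2}{d_2}\right\}.\]
Then
\[N_{U,D}(B)=
\begin{cases}
O(B^\alpha\log B)&\text{if $c_2=d_1$ or $c_1=d_2$,}\\
O(B^\alpha)&\text{otherwise.}
\end{cases}\]
\end{thm}

This is equivalent to the four-part statement in \cite{Mc1}.  Each of
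the logarithmic cases (i)--(iii) there assumes $c_2=d_1$ or $c_1=d_2$.
Conversely, if $c_2=d_1$, then $\Delta=d_1(\gamma_1+\gamma_2)$ and
$d_2>d_1$, so $\alpha=2/d_1$, which is case (ii).  Likewise $c_1=d_2$
gives case (iii).

\begin{cor}[McKinnon]
Let $D$ be as in Theorem 1, let $A$ be the least $D$-degree of the 24
curves $E_{ij}$, $L_i$, $M_j$, and let $W$ be the union of those of
degree $A$.  If $A(\gamma_1+\gamma_2)<\Delta$, then
\[N_{W,D}(B)\asymp B^{2/A}\qquad\text{and}\qquad
N_{X,D}(B)=N_{W,D}(B)+O(B^q)\]
for some $q<2/A$.  Every rational curve on $X$ not contained in $W$ has
degree greater than $A$.
\end{cor}

Thus $W$ is the first layer of the arithmetic stratification.  If $H_D$
comes from a projective embedding by a multiple of $D$, then Schanuel's
theorem for heights pulled back by morphisms $\P^1\to\P^n$ \cite{Ol}
refines the first estimate to $cB^{2/A}$ with a power-saving error.
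(The corollary in \cite{Mc1} is printed with the exponent $8/A$, but its
proof gives $2/A$.)

\vspace{.1in}

\noindent
{\it Proof of Corollary 1:} By (\ref{fibres}), $2d_1=D.F_2\geq6A$, and
similarly $2d_2\geq6A$.  With the hypothesis, this gives $\alpha<2/A$.
By (H) and (S), a curve of degree $e$ which is birational to $\P^1$ over
$K$ has counting function $\asymp B^{2/e}$.  Applying this to the 24
curves and Theorem 1 to $U$ gives both estimates.  Any other rational
curve, say of degree $e$, lies in $U$ apart from finitely many points.
Theorem 1, applied over a number field where that curve is birational to
$\P^1$, gives $2/e\leq\alpha<2/A$.  \qed

\vspace{.1in}

\noindent
{\it Proof of Theorem 1:} We begin with McKinnon's height inequality.

\begin{lem}
On $U(K)$ we have $H_1^{d_1}H_2^{c_2}\ll H_D$.
\end{lem}

\noindent
{\it Proof:} By (\ref{fibres}) and (\ref{D}),
\[D-d_1F_1-c_2F_2\sim
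\sum_{S,T}a_{S,T}\sum_{j\in T}\Bigl(2M_j+\sum_{i\notin S}E_{ij}\Bigr).\]
The right side is effective and its support misses $U$, so (H) applies.
\qed

\vspace{.1in}

After multiplying $H_D$ by a constant, we may take the constant in
Lemma~1 to be 1.  The theorem is symmetric in $C_1$ and $C_2$, so it is
enough to count the points of $U(K)$ with $H_D\leq B$ and
$H_2^{\gamma_2}\leq H_1^{\gamma_1}$.  Since
$\Delta=\gamma_2d_1+\gamma_1c_2$, these points satisfy
\begin{equation}\label{chain}
H_2^{\Delta/\gamma_1}\leq H_1^{d_1}H_2^{c_2}\leq B.
\end{equation}
Hence $H_2\leq Y=B^{\gamma_1/\Delta}$, and each point has $t\leq H_2<2t$
for one of the powers of two $t=1,2,4,\ldots$ not exceeding $Y$.  For a
given $t$, (\ref{chain}) yields $H_1\ll(Bt^{-c_2})^{1/d_1}$.  As
$(\pi_1,\pi_2)$ is two-to-one on $U$, it follows from (S) that the
number of points belonging to $t$ is $O(n(t))$, where
\[n(t)=t^2\,(Bt^{-c_2})^{2/d_1}.\]
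This function of $t$ is monotone, and
\[n(1)=B^{2/d_1},\qquad
n(Y)=B^{2\gamma_1/\Delta}\,B^{2\gamma_2/\Delta},\]
so $n(t)\leq B^\alpha$ for $1\leq t\leq Y$.  Now
$n(1),n(2),n(4),\ldots$ is a geometric progression with the fixed ratio
$4^{1-c_2/d_1}$.  If $c_2\neq d_1$, its sum over $t\leq Y$ is at most a
constant times its largest term, and so is $O(B^\alpha)$.  If $c_2=d_1$,
the sum has $O(\log B)$ terms, and so is $O(B^\alpha\log B)$.  \qed

\vspace{.2in}

\noindent
{\bf Remark.}  The proof uses only the trivial bound (S) on each fibre.
With a deeper input, the hypotheses of Theorem 1 give
\[N_{U,D}(B)=O_\epsilon(B^{\alpha/2+\epsilon})
\qquad\text{for every }\epsilon>0.\]
The input is Dujella's extension \cite[Corollary 1.3]{Du} of a theorem
of Bombieri and Zannier \cite{BZ}: if an elliptic curve
$\eta^2=\xi^3+a\xi^2+b\xi+c$ over $K$ has a $K$-point of order two, and
$Z\geq H(1:a:b:c)$, then it has $O_{K,\epsilon}(Z^\epsilon)$ points over
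$K$ with $H(\xi)\leq Z$.

Indeed, each point in the proof above satisfies
$(H_1H_2)^2\ll n(t)\leq B^\alpha$.  By symmetry, every point counted by
$N_{U,D}(B)$ has $H_1H_2\ll B^{\alpha/2}$, and so
$\min\{H_1,H_2\}\ll B^{\alpha/4}$.  These points therefore lie on
$O(B^{\alpha/2})$ fibres of $\pi_1$ and $\pi_2$.  Write $U$ as
$z^2=f(x)g(y)\neq0$, where $f$ and $g$ are monic cubics defining $C_1$
and $C_2$.  With $r=g(y)$, the substitution $(\xi,\eta)=(rx,rz)$ embeds
the fibre over $y$ in the curve $\eta^2=r^3f(\xi/r)$.  This curve has
rational 2-torsion, and its coefficients and the relevant $\xi$ have
height $B^{O(1)}$.  So the fibre contributes $O_\epsilon(B^\epsilon)$
points, and the same holds with $x$ and $y$ exchanged.

The exponent $\alpha/2$ cannot be lowered in general.  Take $C_1=C_2$
and
\[D=A_{N_4,N_4}+F_1+F_2\sim F_1+5F_2+2\sum_iL_i,\]
for which $\alpha=2/3$.  We have $D^2=68$, $D.E_{ij}=2$ and
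$D.L_i=D.M_j=1$, and $D$ is positive on every curve meeting $U$ because
$(\pi_1,\pi_2)$ contracts no such curve.  So $D$ is ample by Nakai's
criterion.  The diagonal of $C_1\times C_1$ gives a curve
$\Gamma\cong\P^1$ meeting $U$, with $\Gamma.F_k=1$ and
$\Gamma.E_{ij}=\delta_{ij}$.  Thus $D.\Gamma=6$ and
$N_{U,D}(B)\gg B^{1/3}$.

\end{document}
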